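\documentclass[a4paper, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs,esint,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\Lambda^{\mathrm{Dir}}}
\newcommand{\St}{\Lambda^{\mathrm{St}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcP}{\mathscr{P}}
\newcommand{\mcQ}{\mathscr{Q}}

\title{\sc The not-so-strange term from a linear cell problem}
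\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We give a short proof of the homogenisation theorem of Canevari, Cherednichenko and Zarnescu for the Laplacian in a periodically perforated domain, with a Robin coefficient inversely proportional to the total area of the holes. We obtain both the abstract theorem and its version for rescaled copies of a fixed hole.

 Our corrector solves a linear cell problem and satisfies the Robin condition exactly, so the surface integrals of the unknown cancel before any limit is taken. An elementary comparison shows that the energy of the corrector converges to the coefficient originally defined through a Steklov-type spectral problem.

 The argument uses no eigenfunctions, maximum principles or elliptic regularity.
\end{abstract}

\section{Introduction}

A large number of small holes can leave a zeroth-order term in the limit of an elliptic equation. For Dirichlet conditions this is the ``strange term'' of Marchenko and Khruslov~\cite{MK} and of Cioranescu and Murat~\cite{CM}. Canevari, Cherednichenko and Zarnescu~\cite{CCZ} recently found the corresponding term for Robin conditions normalised by the total area of the holes. They allow the shape of the holes to vary with the period, subject only to abstract conditions. The purpose of this paper is to prove their main theorem by a short and elementary argument.

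\smallskip
Robin conditions on rescaled copies of one fixed set were studied by Brillard~\cite{Brillard} and Kaizu~\cite{Kaizu}. When the size of the holes and the Robin coefficient are both critical, the new term is the minimum of a functional of capacitary type; see~\cite[Proposition~3.3]{Brillard} and the account in~\cite[Section~1.1]{KP}. The model example below, without surface sources, belongs to this regime. Nonlinear conditions are treated in~\cite{Kaizu, DGSZ}, and operator estimates for spherical holes in~\cite{KP}. In the abstract setting of~\cite{CCZ}, by contrast, there is no reference hole on which to pose an exterior problem.

\smallskip
The proof in~\cite{CCZ} rests on an eigenvalue problem that depends on a parameter~$\kappa$ and has the eigenvalue in both the equation and the boundary condition. Its ground states for~$\kappa<1$ serve as correctors. They satisfy the required Robin condition only approximately, and the error is controlled by uniform trace inequalities, which come from the range~$\kappa>1$. To select the right~$\kappa$, one needs the continuity and strict monotonicity of the limiting eigenvalue. These are derived from the asymptotics of the ground states in both ranges, with the help of interior elliptic estimates.

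\smallskip
We use instead Tartar's oscillating test functions~\cite{Tartar}, built from a periodic cell problem with constant right-hand side. For small Dirichlet holes this approach is due to Allaire~\cite{Allaire} and Jing~\cite{Jing}, and the latter paper is the closest to ours in method. Torsion functions play a similar role for general Dirichlet problems~\cite{DMG, Sato}. The extension of solutions into the holes goes back to~\cite{CSJP}. From~\cite{CCZ} we keep three elementary devices: finding the boundary mean of the corrector by testing with a constant, reading the eigenvalue as a best constant, and cutting off a function minus its mean. Everything we need from that paper is proved here.

\medskip
\noindent\textbf{Main novelty.}
Two observations replace the spectral analysis. First, if the cell problem carries exactly the Robin coefficient of the original problem, then the surface integrals of the solution cancel, and no uniform trace inequality on the perforated domain is needed. The effective coefficient is then the limit of the cell energy. Second, the reciprocal of this energy increases at least linearly with the Robin parameter, as one sees from a single competitor (inequality~\eqref{series}). This is the key to showing that the spectral coefficient of~\cite{CCZ} is well defined and agrees with ours.

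\paragraph{Statement of the problem.}

Let~$\Omega\subseteq\R^n$, $n\geq 2$, be a bounded Lipschitz domain. For~$0<\eps<1$, the holes form a closed $\eps\Z^n$-periodic set~$\mcP_\eps\subseteq\R^n$, and we write~$\Omega_\eps := \Omega\setminus\mcP_\eps$ and~$\Gamma_\eps := \Omega\cap\partial\mcP_\eps$. The data are
\begin{equation} \label{data}
 \alpha\geq 0, \qquad \beta>0, \qquad f\in L^2(\Omega), \qquad g\in C^0(\overline\Omega),
\end{equation}
together with positive numbers~$\mu_\eps$ such that
\begin{equation} \label{mu}
 \sigma(\Gamma_\eps)/\mu_\eps \to \abs{\Omega} \qquad \textrm{as } \eps\to 0.
\end{equation}
Here~$\sigma$ is the surface measure and~$\abs{\,\cdot\,}$ the volume. With~$\nu$ the outer normal to~$\Omega_\eps$, the problem is
\begin{equation} \label{Peps} \tag{P$_\eps$}
 \begin{cases}
  -\Delta u_\eps + \alpha u_\eps = f & \textrm{in } \Omega_\eps, \\
  \mu_\eps\,\partial_\nu u_\eps + \beta u_\eps = g & \textrm{on } \Gamma_\eps, \\
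  u_\eps = 0 & \textrm{on } \partial\Omega_\eps\cap\partial\Omega.
 \end{cases}
\end{equation}
Its limit will be, for a suitable~$\kappa\in[0, \, 1]$,
\begin{equation} \label{P0} \tag{P$_{0,\kappa}$}
 -\Delta u_0 + \alpha u_0 + \beta\kappa u_0 = f + \kappa g \quad \textrm{in } \Omega,
 \qquad u_0\in H^1_0(\Omega).
\end{equation}
In the \emph{model example}, $n\geq 3$ and
\begin{equation} \label{model}
 \mcP_\eps = \eps\Z^n + \eps^\gamma\overline{D}, \qquad \gamma := \frac{n}{n-2},
\end{equation}
where~$D$ is a nonempty bounded open Lipschitz set and~$\R^n\setminus\overline{D}$ is connected.

\paragraph{The limit in the model example.}

Let~$V$ be the space of functions~$z\in H^1_{\mathrm{loc}}(\R^n\setminus\overline{D})$ with square-integrable gradient for which there is a constant~$z(\infty)$ such that~$\{\abs{z - z(\infty)}\geq c\}$ has finite measure for every~$c>0$. Writing~$\fint$ for an average, we set
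\begin{equation} \label{lambdaD}
 \lambda_D(\kappa) := -\inf\left\{\int_{\R^n\setminus\overline{D}}\abs{\nabla z}^2 \d x \colon
 z\in V, \ \ \kappa\, z(\infty)^2 - \fint_{\partial D} z^2\,\d\sigma = 1\right\}\!,
 \qquad 0<\kappa<1.
\end{equation}

\begin{theorem} \label{th:model}
 Assume~\eqref{data}--\eqref{model}. There is exactly one~$\kappa_*(\beta)\in(0, \, 1)$ with~$-\lambda_D(\kappa_*(\beta)) = \beta$. If~$u_\eps$ solves~\eqref{Peps} and~$u_0$ solves~\eqref{P0} with~$\kappa = \kappa_*(\beta)$, then
 \[
  \lim_{\eps\to 0}\norm{u_\eps - u_0}_{L^2(\Omega_\eps)} = 0.
 \]
\end{theorem}

This is~\cite[Theorem~1]{CCZ}, where~$D$ is taken of class~$C^2$. The abstract result, \cite[Theorem~2.8]{CCZ}, is Theorem~\ref{th:main} below. The paper~\cite{CCZ} also contains a corrector estimate, a study of the range~$\kappa>1$ and an analysis of the limit~$\beta\to+\infty$. These are not part of either theorem, and we do not revisit them.

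\paragraph{Outline of the paper.}

Section~\ref{sect:abstract} states the abstract theorem and splits it into two propositions. The first identifies the coefficient and is proved in Section~\ref{sect:cell}. The second gives the convergence of solutions and is proved in Section~\ref{sect:homog}. Section~\ref{sect:example} contains the proof of Theorem~\ref{th:model} and a brief discussion of holes of other sizes.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{The abstract setting and the model example}
\label{sect:abstract}

\subsection{Assumptions and main result}

\paragraph{Geometry of the holes.}

Let~$Y := (-1/2, \, 1/2)^n$, let~$\T^n$ be the corresponding torus, and let~$\mcP_\eps := \eps\Z^n + \eps H_\eps$ with~$H_\eps\subseteq Y$. We write~$Y_\eps := Y\setminus H_\eps$. The space of functions in~$H^1(Y_\eps)$ with periodic boundary values on~$\partial Y$ is denoted by~$W_\eps$, and its elements are extended periodically. The assumptions are those of~\cite{CCZ}, beginning with the following three.

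\begin{enumerate}[label=(C\textsubscript{\arabic*}), ref=C\textsubscript{\arabic*}]
 \item \label{C1} Each~$H_\eps$ is the closure of a nonempty open set with Lipschitz boundary.
 \item \label{C2} All the sets~$H_\eps$ lie in one compact set~$K_0\subseteq Y$.
 \item \label{C3} There are bounded linear extension operators~$E_\eps\colon H^1(Y_\eps)\to H^1(Y)$ and a constant~$C$, independent of~$\eps$, with $\norm{\nabla E_\eps v}_{L^2(Y)}\leq C\norm{\nabla v}_{L^2(Y_\eps)}$ for every~$v$.
\end{enumerate}

\paragraph{The critical scaling.}

The size of the holes is measured by
\begin{align*}
 \Dir(\eps) &:= \inf\left\{\int_Y\abs{\nabla\phi}^2\d x\colon \phi\in H^1(\T^n), \ \ \phi = 0 \textrm{ in } H_\eps, \ \ \int_Y\phi^2\,\d x = 1\right\}\!, \\
 \St(\eps) &:= \inf\left\{\int_{Y_\eps}\abs{\nabla\psi}^2\d x\colon \psi\in H^1(Y_\eps), \ \ \psi = 0 \textrm{ on } \partial Y, \ \ \fint_{\partial H_\eps}\psi^2\,\d\sigma = 1\right\}\!.
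\end{align*}
For~$0<\kappa<1$, the eigenvalue considered in~\cite{CCZ} is
\begin{equation} \label{lambda}
 \lambda(\eps, \, \kappa) := -\inf\left\{\int_{Y_\eps}\abs{\nabla v}^2\d x\colon v\in W_\eps, \ \
 \kappa\int_{Y_\eps} v^2\,\d x - \fint_{\partial H_\eps} v^2\,\d\sigma = 1\right\}\!.
\end{equation}

\begin{enumerate}[label=(C\textsubscript{\arabic*}), ref=C\textsubscript{\arabic*}, resume]
 \item \label{C4} Both~$\eps^{-2}\Dir(\eps)$ and~$\eps^{-2}\St(\eps)$ have limits in~$(0, \, +\infty)$ as~$\eps\to 0$.
 \item \label{C5} For every~$\kappa\in(0, \, 1)$, the quotient~$\eps^{-2}\lambda(\eps, \, \kappa)$ has a limit~$\lambda_*(\kappa)$ as~$\eps\to 0$.
\end{enumerate}

In~\cite{CCZ}, condition~\eqref{C5} is also imposed on a companion quantity defined for~$\kappa>1$, which we shall not need. Of~\eqref{C4} we only use the consequence
\begin{equation} \label{C4'} \tag{C$_4'$}
 \Dir(\eps)\leq C\eps^2 \quad\textrm{and}\quad \St(\eps)\geq \eps^2/C \qquad \textrm{for some } C>0 \textrm{ and all small } \eps.
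\end{equation}

\paragraph{The homogenisation problem.}

As in~\cite{CCZ}, a function satisfying the Dirichlet condition in~\eqref{Peps} is identified with its extension by zero. Thus, we work in the space
\[
 X_\eps := \left\{u\in H^1(\R^n\setminus\mcP_\eps)\colon u = 0 \textrm{ a.e. outside } \Omega\right\}\!,
\]
and a solution to~\eqref{Peps} is a function~$u_\eps\in X_\eps$ such that, for all~$h\in X_\eps$,
\begin{equation} \label{weak}
 \int_{\Omega_\eps}\left(\nabla u_\eps\cdot\nabla h + \alpha u_\eps h\right)\d x
 + \frac{\beta}{\mu_\eps}\int_{\Gamma_\eps} u_\eps h\,\d\sigma
 = \int_{\Omega_\eps} f h\,\d x + \frac{1}{\mu_\eps}\int_{\Gamma_\eps} g h\,\d\sigma.
\end{equation}

\begin{theorem} \label{th:main}
 Assume~\eqref{data}, \eqref{mu} and~\eqref{C1}--\eqref{C5}. There is exactly one~$\kappa_*(\beta)\in(0, \, 1)$ with~$-\lambda_*(\kappa_*(\beta)) = \beta$. Problem~\eqref{Peps} and Problem~\eqref{P0} with~$\kappa = \kappa_*(\beta)$ have unique solutions~$u_\eps$ and~$u_0$, and
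 \[
  \lim_{\eps\to 0}\norm{u_\eps - u_0}_{L^2(\Omega_\eps)} = 0.
 \]
\end{theorem}

\paragraph{A linear cell problem.}

For~$b>0$ and~$v$, $\psi\in W_\eps$, let
\[
 \mcQ_{\eps,b}(v, \, \psi) := \frac{1}{b\eps^2}\int_{Y_\eps}\nabla v\cdot\nabla\psi\,\d x + \fint_{\partial H_\eps} v\psi\,\d\sigma,
 \qquad \mean{v} := \fint_{Y_\eps} v\,\d x.
\]
We abbreviate~$\mcQ_{\eps,b}(v) := \mcQ_{\eps,b}(v, \, v)$. The whole proof is organised around the number
\begin{equation} \label{cell}
 k_\eps(b) := \inf\left\{\mcQ_{\eps,b}(v)\colon v\in W_\eps, \ \mean{v} = 1\right\}\!.
\end{equation}
Theorem~\ref{th:main} is the combination of the next two statements.

\begin{prop} \label{prop:ident}
 Assume~\eqref{C1}--\eqref{C3}, \eqref{C4'} and~\eqref{C5}. Then~$\abs{H_\eps}\to 0$, and~$-\lambda_*$ is a decreasing bijection of~$(0, \, 1)$ onto~$(0, \, +\infty)$. Its inverse~$\kappa_*$ satisfies~$\kappa_*(b) = \lim_{\eps\to 0} k_\eps(b)$ for all~$b>0$.
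\end{prop}

\begin{prop} \label{prop:conv}
 Assume~\eqref{data}, \eqref{mu} and~\eqref{C1}--\eqref{C3}. Suppose that~$\abs{H_\eps}\to 0$ and~$k_\eps(\beta)\to\kappa\in[0, \, 1]$ as~$\eps\to 0$. Then~\eqref{Peps} and~\eqref{P0} have unique solutions~$u_\eps$ and~$u_0$, and~$\norm{u_\eps - u_0}_{L^2(\Omega_\eps)}\to 0$.
\end{prop}

\subsection{The cell problem in the model example}

The holes~\eqref{model} correspond to~$H_\eps = \eps^{\gamma-1}\overline{D}$, and only small values of~$\eps$ are relevant. The analogue of~\eqref{cell} on the exterior of~$D$ is
\begin{equation} \label{kD}
 k_D(b) := \inf_{z\in V, \ z(\infty) = 1}\mcQ_b(z), \qquad
 \mcQ_b(z) := \frac{1}{b}\int_{\R^n\setminus\overline{D}}\abs{\nabla z}^2\d x + \fint_{\partial D} z^2\,\d\sigma.
\end{equation}

\begin{prop} \label{prop:model}
 For small~$\eps$, the sets~$H_\eps = \eps^{\gamma-1}\overline{D}$ satisfy~\eqref{C1}--\eqref{C3} and~\eqref{C4'}. Moreover, $k_\eps(b)\to k_D(b)$ for all~$b>0$, and~$k_D$ is a bijection of~$(0, \, +\infty)$ onto~$(0, \, 1)$ with inverse~$-\lambda_D$.
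\end{prop}

Theorem~\ref{th:model} follows at once from Propositions~\ref{prop:conv} and~\ref{prop:model}, with~$\kappa_*(\beta) = k_D(\beta)$.

\section{Properties of~$k_\eps(b)$}
\label{sect:cell}

Conditions~\eqref{C1}--\eqref{C3} are in force throughout this section. The letter~$C$ stands for positive constants that are independent of~$\eps$ and of the parameters~$b$, $t$.

\subsection{The cell problem for fixed~$\eps$}

We shall use the uniform Poincar\'e inequality
\begin{equation} \label{poincare}
 \norm{E_\eps v - \mean{v}}_{H^1(Y)}\leq C\norm{\nabla v}_{L^2(Y_\eps)} \qquad \textrm{for } v\in H^1(Y_\eps).
\end{equation}
Indeed, with~$m := \int_Y E_\eps v\,\d x$ in place of~$\mean{v}$, this follows from the Poincar\'e inequality in~$Y$ and~\eqref{C3}, and~$\abs{\mean{v} - m}\leq\abs{Y\setminus K_0}^{-1/2}\norm{E_\eps v - m}_{L^2(Y)}$.

\begin{lemma} \label{lemma:cell}
 Problem~\eqref{cell} has a unique minimiser~$v_{\eps,b}$, and~$0<k_\eps(b)\leq 1$. We have
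 \begin{gather}
  \mcQ_{\eps,b}(v_{\eps,b}, \, \psi) = k_\eps(b)\mean{\psi} \qquad \textrm{for all } \psi\in W_\eps, \label{EL} \\
  \fint_{\partial H_\eps} v_{\eps,b}\,\d\sigma = k_\eps(b). \label{bdmean}
 \end{gather}
 The function~$b\mapsto k_\eps(b)$ is nonincreasing, and~$b\mapsto b\,k_\eps(b)$ is nondecreasing.
\end{lemma}
\begin{proof}
 The triangle inequality in~$L^2(\partial H_\eps)$ gives
 \begin{equation} \label{triangle}
  \abs{\mean{v}}\leq\left(\fint_{\partial H_\eps} v^2\,\d\sigma\right)^{1/2}
  + \left(\fint_{\partial H_\eps}(v - \mean{v})^2\,\d\sigma\right)^{1/2}\!.
 \end{equation}
 Together with~\eqref{poincare} and the trace theorem, this shows that, for fixed~$\eps$ and~$b$, the form~$\mcQ_{\eps,b}$ is a scalar product on~$W_\eps$ equivalent to that of~$H^1(Y_\eps)$. The closed hyperplane~$\{\mean{v} = 1\}$ therefore has a unique element~$v_{\eps,b}\neq 0$ of least norm, and the competitor~$v = 1$ gives~$k_\eps(b)\leq 1$. The minimiser is orthogonal to~$\psi - \mean{\psi}v_{\eps,b}$, which has mean zero. This is~\eqref{EL}, and the choice~$\psi = 1$ gives~\eqref{bdmean}. Finally, $\mcQ_{\eps,b}(v)$ is nonincreasing in~$b$, while~$b\,\mcQ_{\eps,b}(v)$ is nondecreasing.
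\end{proof}

\subsection{The cell problem as~$\eps\to 0$}

Each of the two bounds in~\eqref{C4'} gives one inequality for~$1/k_\eps$.

\begin{lemma} \label{lemma:bounds}
 Assume~\eqref{C4'}. For all small~$\eps$ we have~$\abs{H_\eps}\leq C\eps^2$ and, for all~$b>0$ and~$t>0$,
 \begin{align}
  \frac{1}{k_\eps(b)} &\leq 1 + Cb, \label{upper} \\
  \frac{1}{k_\eps(b + t)} &\geq \frac{1}{k_\eps(b)} + \frac{t}{C}. \label{series}
 \end{align}
\end{lemma}
\begin{proof}
 \textit{Proof of~\eqref{upper}.} Fix~$\xi\in C^\infty_{\mathrm{c}}(Y)$ with~$\xi = 1$ on~$K_0$, and let~$v := v_{\eps,b}$. The function~$\xi(v - 1)$ vanishes on~$\partial Y$. By the definition of~$\St(\eps)$, \eqref{C4'} and~\eqref{poincare},
 \[
  \fint_{\partial H_\eps}(v - 1)^2\,\d\sigma
  \leq\frac{1}{\St(\eps)}\int_{Y_\eps}\abs{\nabla(\xi(v - 1))}^2\d x
  \leq\frac{C}{\eps^2}\int_{Y_\eps}\abs{\nabla v}^2\d x.
 \]
 Inserting this in~\eqref{triangle} and using the Cauchy--Schwarz inequality, we get $1\leq(1 + Cb)\,\mcQ_{\eps,b}(v)$, which is~\eqref{upper}.

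 \medskip\noindent
 \textit{The volume of~$H_\eps$.} By~\eqref{C4'}, there is~$\phi\in H^1(\T^n)$ vanishing in~$H_\eps$ with~$\int_Y\phi^2\,\d x = 1$ and~$\int_Y\abs{\nabla\phi}^2\d x\leq C\eps^2$. Its mean~$m$ over~$Y$ satisfies
 \[
  m^2\abs{H_\eps}\leq\int_Y(\phi - m)^2\,\d x = 1 - m^2\leq C\eps^2,
 \]
 by the Poincar\'e inequality in~$Y$. For small~$\eps$, it follows that~$\abs{\mean{\phi}}\geq\abs{m}\geq 1/2$ and~$\abs{H_\eps}\leq C\eps^2$.

 \medskip\noindent
 \textit{Proof of~\eqref{series}.} The function~$\phi_\eps := \phi/\mean{\phi}$ has~$\mean{\phi_\eps} = 1$, zero trace on~$\partial H_\eps$ and Dirichlet energy at most~$C\eps^2$. For~$s\in\R$, we use~$(1 - s)v_{\eps,b} + s\phi_\eps$ as a competitor for~$k_\eps(b + t)$. Since
 \[
  \frac{\abs{p + q}^2}{b + t}\leq\frac{\abs{p}^2}{b} + \frac{\abs{q}^2}{t} \qquad \textrm{for } p, \, q\in\R^n,
 \]
 we obtain $k_\eps(b + t)\leq(1 - s)^2 k_\eps(b) + s^2 C/t$. The minimum of the right-hand side over~$s$ is~$(1/k_\eps(b) + t/C)^{-1}$.
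\end{proof}

\begin{corollary} \label{cor:compact}
 Assume~\eqref{C4'}. Every sequence~$\eps_j\to 0$ has a subsequence along which~$k_{\eps_j}$ converges pointwise to a strictly decreasing bijection~$k\colon(0, \, +\infty)\to(0, \, 1)$.
\end{corollary}
\begin{proof}
 Lemma~\ref{lemma:cell} gives~$0\leq k_\eps(b) - k_\eps(b + t)\leq t/b$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous function~$k\leq 1$. By~\eqref{upper}, $k$ is positive and tends to~$1$ as~$b\to 0$. By~\eqref{series}, it is strictly decreasing and tends to~$0$ as~$b\to+\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ident}}

We know from Lemma~\ref{lemma:bounds} that~$\abs{H_\eps}\to 0$. Let~$\eps\to 0$ along a subsequence given by Corollary~\ref{cor:compact}, with limit~$k$, and fix~$\kappa\in(0, \, 1)$. By homogeneity, the definition~\eqref{lambda} says that, for~$b>0$,
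\begin{equation} \label{best}
 -\frac{\lambda(\eps, \, \kappa)}{\eps^2}\geq b
 \qquad\Longleftrightarrow\qquad
 \kappa\int_{Y_\eps} v^2\,\d x\leq\mcQ_{\eps,b}(v) \quad \textrm{for all } v\in W_\eps.
\end{equation}
If~$b<k^{-1}(\kappa)$, then~$k(b)>\kappa$ and both statements in~\eqref{best} hold for small~$\eps$. Indeed, \eqref{poincare} and~\eqref{cell} give
\[
 \int_{Y_\eps} v^2\,\d x = \abs{Y_\eps}\mean{v}^2 + \int_{Y_\eps}(v - \mean{v})^2\,\d x
 \leq\left(\frac{1}{k_\eps(b)} + Cb\eps^2\right)\mcQ_{\eps,b}(v).
\]
If~$b>k^{-1}(\kappa)$, then~$k(b)<\kappa$ and both fail for small~$\eps$, because
\[
 \mcQ_{\eps,b}(v_{\eps,b}) = k_\eps(b)<\kappa\abs{Y_\eps}\leq\kappa\int_{Y_\eps} v_{\eps,b}^2\,\d x.
\]
Hence~$-\eps^{-2}\lambda(\eps, \, \kappa)\to k^{-1}(\kappa)$ along the subsequence, and~\eqref{C5} yields~$-\lambda_* = k^{-1}$. In particular, $-\lambda_*$ is a decreasing bijection of~$(0, \, 1)$ onto~$(0, \, +\infty)$. Its inverse~$k$ does not depend on the subsequence, so the whole family~$k_\eps$ converges to it. \qed

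\section{The ``strange term'': proof of Proposition~\ref{prop:conv}}
\label{sect:homog}

In this section, constants may also depend on~$\Omega$ and on the data. By a cell we mean a cube~$\eps z + \eps Y$ with~$z\in\Z^n$.

\medskip\noindent
\textit{Step~1: Existence and compactness.}
Given~$u\in X_\eps$, we define~$\widetilde{u}$ by applying the rescaled operator~$E_\eps$ in each cell. By~\eqref{C2}, this does not alter~$u$ near the faces of the cells, so~$\widetilde{u}\in H^1(\R^n)$. By linearity, $\widetilde{u} = 0$ in every cell that does not meet~$\Omega$. Condition~\eqref{C3} and the Poincar\'e inequality in a fixed large ball give
\begin{equation} \label{ext}
 \norm{\widetilde{u}}_{H^1(\R^n)}\leq C\norm{\nabla u}_{L^2(\Omega_\eps)}.
\end{equation}
Let~$a_\eps(u_\eps, \, h)$ denote the left-hand side of~\eqref{weak}. The form~$a_\eps$ is bounded on~$X_\eps$ for each fixed~$\eps$, and coercive by~\eqref{ext}. By the Cauchy--Schwarz inequality, the right-hand side of~\eqref{weak} is at most
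\[
 \left(C\norm{f}_{L^2(\Omega)} + \norm{g}_{C^0(\overline\Omega)}\left(\frac{\sigma(\Gamma_\eps)}{\beta\mu_\eps}\right)^{1/2}\right) a_\eps(h, \, h)^{1/2}.
\]
The Lax--Milgram lemma now shows that~\eqref{Peps} has a unique solution, and it applies to~\eqref{P0} as well. Taking~$h = u_\eps$ and using~\eqref{mu} and~\eqref{ext}, we see that~$\widetilde{u}_\eps$ stays bounded in~$H^1(\R^n)$ as~$\eps\to 0$. Any sequence~$\eps\to 0$ thus has a subsequence along which
\begin{equation} \label{uconv}
 \widetilde{u}_\eps\to u \qquad \textrm{weakly in } H^1(\R^n) \textrm{ and strongly in } L^2(\Omega).
\end{equation}
The limit vanishes outside~$\overline\Omega$, so it belongs to~$H^1_0(\Omega)$ because~$\Omega$ is Lipschitz. It suffices to show that~$u$ solves~\eqref{P0}, since uniqueness then gives the convergence of the whole family.

\medskip\noindent
\textit{Step~2: The corrector.}
Let~$\overline{\mu}_\eps := \sigma(\partial H_\eps)/\eps$, so that the hole in each cell has area~$\eps^n\overline{\mu}_\eps$. Then~$\sigma(\Gamma_\eps)/\overline{\mu}_\eps$ lies between the total volume of the cells contained in~$\Omega$ and that of the cells meeting~$\Omega$. Both volumes tend to~$\abs{\Omega}$, so~$\overline{\mu}_\eps/\mu_\eps\to 1$ by~\eqref{mu}. We set
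\[
 b_\eps := \frac{\beta\,\overline{\mu}_\eps}{\mu_\eps}, \qquad
 \kappa_\eps := k_\eps(b_\eps), \qquad
 v_\eps := v_{\eps,b_\eps}, \qquad
 w_\eps(x) := (E_\eps v_\eps)\!\left(\frac{x}{\eps}\right)\!,
\]
with~$E_\eps v_\eps$ extended periodically. We have~$b_\eps\to\beta$. By the monotonicity statements in Lemma~\ref{lemma:cell}, the ratio~$\kappa_\eps/k_\eps(\beta)$ lies between~$1$ and~$\beta/b_\eps$, so~$\kappa_\eps\to\kappa$. Since~$\mcQ_{\eps,b_\eps}(v_\eps)\leq 1$, inequality~\eqref{poincare} gives~$\norm{E_\eps v_\eps - 1}_{H^1(Y)}\leq C\eps$. After scaling, $\norm{w_\eps - 1}_{L^2(\Omega)}\leq C\eps$ and~$\norm{\nabla w_\eps}_{L^2(\Omega)}\leq C$, whence
\begin{equation} \label{wconv}
 w_\eps\to 1 \qquad \textrm{weakly in } H^1(\Omega) \textrm{ and strongly in } L^2(\Omega).
\end{equation}

For a function~$h$ with compact support in~$\Omega$, consider the $\Z^n$-periodic function
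\[
 (\Pi_\eps h)(y) := \eps^n\sum_{z\in\Z^n} h(\eps z + \eps y).
\]
If~$h\in X_\eps$, then~$\Pi_\eps h\in W_\eps$, and a change of variables in each cell gives
\begin{gather}
 \int_{Y_\eps}\Pi_\eps h\,\d y = \int_{\Omega_\eps} h\,\d x, \qquad
 \frac{1}{\eps^2}\int_{Y_\eps}\nabla v_\eps\cdot\nabla\Pi_\eps h\,\d y = \int_{\Omega_\eps}\nabla w_\eps\cdot\nabla h\,\d x, \notag \\
 \fint_{\partial H_\eps} v_\eps\,\Pi_\eps h\,\d\sigma = \frac{1}{\overline{\mu}_\eps}\int_{\Gamma_\eps} w_\eps h\,\d\sigma. \label{fold}
\end{gather}
The last identity also holds for continuous~$h$. We take~$\psi = \Pi_\eps h$ in~\eqref{EL} and multiply by~$b_\eps$. As~$b_\eps/\overline{\mu}_\eps = \beta/\mu_\eps$, the result is
\begin{equation} \label{corrector}
 \int_{\Omega_\eps}\nabla w_\eps\cdot\nabla h\,\d x + \frac{\beta}{\mu_\eps}\int_{\Gamma_\eps} w_\eps h\,\d\sigma
 = \frac{b_\eps\kappa_\eps}{\abs{Y_\eps}}\int_{\Omega_\eps} h\,\d x
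\end{equation}
for all~$h\in X_\eps$ with compact support in~$\Omega$.

\medskip\noindent
\textit{Step~3: Passage to the limit.}
Let~$\varphi\in C^\infty_{\mathrm{c}}(\Omega)$. We choose~$h = \varphi w_\eps$ in~\eqref{weak} and~$h = \varphi u_\eps$ in~\eqref{corrector}, and subtract. The integrals of~$\varphi\nabla u_\eps\cdot\nabla w_\eps$ cancel, and so do the surface integrals of~$\varphi u_\eps w_\eps$. Rewriting the term with~$g$ by means of~\eqref{fold}, we are left with
\begin{equation} \label{identity}
 \begin{split}
  &\int_{\Omega_\eps}\left(w_\eps\nabla u_\eps - u_\eps\nabla w_\eps\right)\cdot\nabla\varphi\,\d x
  + \int_{\Omega_\eps}\left(\alpha w_\eps + \frac{b_\eps\kappa_\eps}{\abs{Y_\eps}}\right) u_\eps\varphi\,\d x \\
  &\hspace{4cm} = \int_{\Omega_\eps} f w_\eps\varphi\,\d x
  + \frac{\overline{\mu}_\eps}{\mu_\eps}\fint_{\partial H_\eps} v_\eps\,\Pi_\eps(g\varphi)\,\d\sigma.
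 \end{split}
\end{equation}
Let~$\chi_\eps$ be the indicator function of~$\Omega_\eps$. Since~$\abs{\Omega\setminus\Omega_\eps}\leq C\abs{H_\eps}\to 0$, it follows from~\eqref{uconv} and~\eqref{wconv} that
\[
 \chi_\eps\widetilde{u}_\eps\to u, \quad \chi_\eps w_\eps\to 1 \quad \textrm{strongly}, \qquad
 \nabla\widetilde{u}_\eps\rightharpoonup\nabla u, \quad \nabla w_\eps\rightharpoonup 0 \quad \textrm{weakly}
\]
in~$L^2(\Omega)$. This is enough to pass to the limit in each volume integral in~\eqref{identity}. The function~$\Pi_\eps(g\varphi)$ is a Riemann sum of~$g\varphi\in C^0_{\mathrm{c}}(\Omega)$, so it converges uniformly to the constant~$\int_\Omega g\varphi\,\d x$. Moreover, $\fint_{\partial H_\eps} v_\eps\,\d\sigma = \kappa_\eps$ by~\eqref{bdmean}, and~$\fint_{\partial H_\eps}\abs{v_\eps}\d\sigma\leq\mcQ_{\eps,b_\eps}(v_\eps)^{1/2}\leq 1$. The last term of~\eqref{identity} therefore tends to~$\kappa\int_\Omega g\varphi\,\d x$. We conclude that
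\[
 \int_\Omega\left(\nabla u\cdot\nabla\varphi + (\alpha + \beta\kappa)\,u\varphi\right)\d x = \int_\Omega(f + \kappa g)\,\varphi\,\d x,
\]
so~$u$ solves~\eqref{P0}. This proves Proposition~\ref{prop:conv}, and with it Theorem~\ref{th:main}. \qed

\section{Back to the model example}
\label{sect:example}

\subsection{Proof of Proposition~\ref{prop:model}}

Let~$\delta := \eps^{\gamma-1}$ and~$p := 2n/(n-2)$. Since~$\delta^{n-2} = \eps^2$, the substitution~$z(x) = v(\delta x)$ gives
\begin{equation} \label{scaling}
 \norm{\nabla z}_{L^2(\delta^{-1}Y_\eps)} = \frac{\norm{\nabla v}_{L^2(Y_\eps)}}{\eps}, \quad
 \norm{z}_{L^p(\delta^{-1}Y_\eps)} = \frac{\norm{v}_{L^p(Y_\eps)}}{\eps}, \quad
 \fint_{\partial D} z^2\,\d\sigma = \fint_{\partial H_\eps} v^2\,\d\sigma.
\end{equation}
We fix an open ball~$B\supseteq\overline{D}$ and take~$\eps$ so small that~$\delta B\subseteq\frac{1}{2}Y$.

\medskip\noindent
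\textit{Step~1: The assumptions.}
Conditions~\eqref{C1} and~\eqref{C2} are clear. The set~$B\setminus\overline{D}$ is connected and Lipschitz, so it admits a bounded linear extension operator into~$H^1(B)$. If we subtract the mean before extending and restore it afterwards, the Poincar\'e inequality shows that the resulting operator~$E$ satisfies $\norm{\nabla Ez}_{L^2(B)}\leq C\norm{\nabla z}_{L^2(B\setminus\overline{D})}$. This bound is invariant under dilations, and using~$E$ in~$\delta B$ gives~\eqref{C3}.

We recall the Sobolev inequality in the form of~\cite[Theorem~8.3]{LL}: if~$\zeta\in L^1_{\mathrm{loc}}(\R^n)$, $\nabla\zeta\in L^2(\R^n)$ and~$\{\abs{\zeta}\geq c\}$ has finite measure for all~$c>0$, then~$\norm{\zeta}_{L^p}\leq C\norm{\nabla\zeta}_{L^2}$. We apply it to~$z - z(\infty)$, extended into~$D$ by~$E$. Together with the trace theorem, it yields
\begin{equation} \label{sobolev}
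 \norm{z - z(\infty)}_{L^p(\R^n\setminus\overline{D})} + \norm{z - z(\infty)}_{L^2(\partial D)}
 \leq C\norm{\nabla z}_{L^2(\R^n\setminus\overline{D})} \qquad \textrm{for } z\in V.
\end{equation}
If~$\psi\in H^1(Y_\eps)$ vanishes on~$\partial Y$, then~$\psi(\delta\,\cdot)$, extended by zero, belongs to~$V$. Hence~\eqref{scaling} and~\eqref{sobolev} give~$\St(\eps)\geq\eps^2/C$. Next, let~$\zeta$ be a smooth function equal to~$0$ in~$D$ and to~$1$ outside~$B$. Then~$\zeta(\cdot/\delta)$ has Dirichlet energy~$C\eps^2$ and its norm in~$L^2(Y)$ tends to~$1$, so~$\Dir(\eps)\leq C\eps^2$. This proves~\eqref{C4'}.

\medskip\noindent
\textit{Step~2: $\limsup_{\eps\to 0} k_\eps(b)\leq k_D(b)$.}
Let~$z\in V$ with~$z(\infty) = 1$. Take~$\eta\in C^\infty_{\mathrm{c}}(\R^n)$ with~$0\leq\eta\leq 1$ and~$\eta = 1$ on the unit ball, and set~$z_\rho := 1 + \eta(\cdot/\rho)(z - 1)$. For large~$\rho$, we have~$z_\rho = z$ on~$\partial D$ and, by the H\"older inequality,
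\[
 \norm{\nabla(z_\rho - z)}_{L^2}\leq\norm{\nabla z}_{L^2(\{\abs{x}>\rho\})} + \norm{\nabla\eta}_{L^n}\norm{z - 1}_{L^p(\{\abs{x}>\rho\})}.
\]
The right-hand side tends to zero as~$\rho\to+\infty$, by~\eqref{sobolev}. We may therefore restrict the infimum in~\eqref{kD} to functions~$z$ equal to~$1$ outside a bounded set. For such~$z$ and small~$\eps$, the function~$v := z(\cdot/\delta)$ belongs to~$W_\eps$, with~$\mcQ_{\eps,b}(v) = \mcQ_b(z)$ and~$\mean{v} = 1 + \mathrm{O}(\delta^n)$. Thus~$k_\eps(b)\leq\mcQ_b(z)/\mean{v}^2\to\mcQ_b(z)$.

\medskip\noindent
\textit{Step~3: $\liminf_{\eps\to 0} k_\eps(b)\geq k_D(b)$.}
Let~$z_\eps := v_{\eps,b}(\delta\,\cdot)$. By~\eqref{poincare}, the embedding~$H^1(Y)\subseteq L^p(Y)$ and~\eqref{scaling},
\[
 \norm{z_\eps - 1}_{L^p(\delta^{-1}Y_\eps)}\leq C\norm{\nabla z_\eps}_{L^2(\delta^{-1}Y_\eps)}\leq C\sqrt{b}.
\]
Along a sequence that realises the lower limit, we may then assume that~$z_\eps\rightharpoonup z$ weakly in~$H^1(U\setminus\overline{D})$ for every ball~$U\supseteq B$. By weak lower semicontinuity, $z - 1\in L^p(\R^n\setminus\overline{D})$ and~$\mcQ_b(z)\leq\liminf_{\eps\to 0} k_\eps(b)$. In particular, $z\in V$ and~$z(\infty) = 1$, which proves the claim.

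\medskip\noindent
\textit{Step~4: The inverse of~$k_D$.}
We have shown that~$k_\eps\to k_D$ pointwise. By Corollary~\ref{cor:compact}, $k_D$ is a strictly decreasing bijection of~$(0, \, +\infty)$ onto~$(0, \, 1)$. For~$\kappa\in(0, \, 1)$ and~$b>0$, homogeneity in~\eqref{lambdaD} and~\eqref{kD} gives
\[
 -\lambda_D(\kappa)\geq b
 \quad\Longleftrightarrow\quad \kappa\,z(\infty)^2\leq\mcQ_b(z) \ \textrm{ for all } z\in V
 \quad\Longleftrightarrow\quad \kappa\leq k_D(b).
\]
Hence~$-\lambda_D = k_D^{-1}$. This proves Proposition~\ref{prop:model}, and with it Theorem~\ref{th:model}. \qed

\begin{remark}
 If~$D$ is the unit ball, averaging over spheres reduces~\eqref{kD} to radial functions. For a given boundary value, the best of these is harmonic, so it has the form~$1 - c\abs{x}^{2-n}$. Minimising over~$c$ gives
 \[
  \frac{1}{\kappa_*(\beta)} = 1 + \frac{\beta}{(n-2)\,\sigma(\partial D)},
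 \]
 in agreement with~\cite{CCZ, KP}. This is the rule for two resistances in series, and~\eqref{series} is the part of that rule which we need for general holes.
\end{remark}

\subsection{Holes of other sizes}

Proposition~\ref{prop:conv} does not assume the critical scaling, so it also covers the regimes of~\cite[Section~5.2]{CCZ}. Let~$\mcP_\eps = \eps\Z^n + r_\eps\overline{D}$ with~$\delta := r_\eps/\eps\to 0$. Conditions~\eqref{C1}--\eqref{C3} hold as above. Define~$m_\delta(b)$ as the minimum~\eqref{cell} for the hole~$\delta\overline{D}$, with~$\eps^2$ replaced by~$\delta^{n-2}$. This function is nonincreasing in~$b$, takes values in~$(0, \, 1]$, and converges pointwise to~$k_D$ as~$\delta\to 0$ by Proposition~\ref{prop:model}. Moreover,
\[
 k_\eps(\beta) = m_\delta\!\left(\beta\left(\eps^\gamma/r_\eps\right)^{n-2}\right)\!.
\]
Since~$k_D$ decreases from~$1$ to~$0$, we get~$k_\eps(\beta)\to 0$ if~$r_\eps/\eps^\gamma\to 0$, and~$k_\eps(\beta)\to 1$ if~$r_\eps/\eps^\gamma\to+\infty$. The limit problem is~\eqref{P0} with~$\kappa = 0$ in the first case and~$\kappa = 1$ in the second.

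\end{document}
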